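\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\bb}{\mathfrak b}
\newcommand{\sm}{\sum_{\substack{n\le x\\ P^+(n)\le y}}}

\begin{document}

\title[Sharp bounds for exponential sums over smooth numbers]{Sharp bounds for exponential sums with multiplicative coefficients over smooth numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a $1$-bounded multiplicative function. Granville and Lamzouri conjectured that, apart from a term coming from very large primes, the sum of $f(n)e(an/q)$ over the $y$-smooth integers $n\le x$ is $\ll\Psi(x,y)/\sqrt q$ when $q\le\sqrt y$. We prove this bound for all $q\le x^{1/2-\ep}$, whenever $(\log x)^K\le y\le x^{1/K}$ with $K=K(\ep)$. The bound is attained, and it is false once $q/\sqrt x\to\infty$. The result extends to every real frequency, up to an error $x^{3/4+\ep}$.

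We also show that the sum is close to this size only if $f$ pretends to be $\chi(n)n^{it}$. Moreover a single character, independent of the frequency, accounts for all the large values when $\log x/\log y$ is large. The proofs rest on a pretentious large sieve for the sum of the absolute values of character sums, rather than of their squares. This also gives the distribution of $f$ on smooth numbers in each reduced class to each modulus $q\le x^{1/2-\ep}$. We use the recent zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

In this paper $f$ always denotes a multiplicative function with values in the closed unit disc $\mathbb U$. We study
\[
S_f(x,y;\alpha):=\sm f(n)e(n\alpha),
\]
where $e(\alpha):=e^{2\pi i\alpha}$ and $P^+(n)$ is the largest prime factor of $n$ (with $P^+(1)=1$). The number of terms is denoted by $\Psi(x,y)$. We write
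\[
\alpha=\frac aq+\beta\ \text{ with }(a,q)=1,\qquad R:=q(1+|\beta|x).
\]
Dirichlet's approximation theorem shows that every real $\alpha$ has such a representation with $R\le2\sqrt x$.

\subsection{The motivating conjecture}
Granville and Lamzouri \cite[(1.4)]{GL} conjectured that if $|\beta|\le1/(qx)$ and $q^2\le y\le x$, then
\begin{equation}\label{Conj}
S_f(x,y;\alpha)\ll\frac{\Psi(x,y)}{\sqrt q}+\frac{\sqrt{xy}}{\log x},
\end{equation}
and they suggested that the true range might be wider. The second term reflects the freedom to choose $f$ on primes close to $y$, and it will play no part below.

The case $y=x$ goes back to Montgomery and Vaughan \cite{MV77}, and has now been settled by Gou \cite{Gou} and by Robles \cite{Rob}. Robles also obtained the form with $R$ in place of $q$, which had been proposed by La Bret\`eche and Granville \cite{dlBG}. Gou showed that \eqref{Conj} cannot hold for every $y\ge q^2$ (see also Example \ref{Ex3}).

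For the circle method one needs to know what happens for \emph{all} $\alpha$, and so for $q$ far larger than $y$. That is the question addressed here.

\subsection{Known bounds}
Put
\[
u:=\frac{\log x}{\log y},\qquad \kappa:=\frac{\log\log x}{\log y},
\]
so that $\Psi(x,y)=x^{1-\kappa+o(1)}$ for $y\ge\log x$. Let $\lambda=\lambda(x,y)$ be the saddle point, defined by $\sum_{p\le y}(\log p)/(p^\lambda-1)=\log x$.

Improving on La Bret\`eche and Tenenbaum \cite{BT07}, Granville and Lamzouri \cite[Corollary 1.2]{GL} proved \eqref{Conj} up to a factor $2^{\omega(q)/2}$ when
\[
\log q\le(2^{-1/2}-\ep)\sqrt{\log x\log\log x}\quad\text{and}\quad\log 2q\ll\frac{\log y}{\log(u+1)}.
\]
If $y$ is a fixed power of $\log x$, the second condition allows only bounded $q$. For large denominators, bilinear methods give Harper's bound \cite{Har16}
\[
S_1(x,y;\alpha)\ll\Psi(x,y)R^{-\frac12+\frac32(1-\lambda)}(\log x)^{O(1)}\qquad(R^2y^3\le x/4).
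\]
Compared with $\Psi(x,y)/\sqrt R$, this loses a power of $R$ for such $y$.

\subsection{Denominators up to $x^{1/2-\ep}$}
We work in the range
\begin{equation}\label{Range}
(\log x)^{8+\ep}\le y\le x^{1/6},\qquad\text{and put}\quad\E:=y^2x^{1/2+3\kappa+\ep}.
\end{equation}
On smooth numbers the natural pretentious distance has weights $p^{-\lambda}$, so we define
\[
M(f,q):=\min_{\substack{\chi\bmod q\\|t|\le x^5}}\ \sum_{\substack{p\le y\\p\nmid q}}\frac{1-\re\big(f(p)\overline\chi(p)p^{-it}\big)}{p^\lambda}.
\]
In the following statements $\ep>0$ is fixed and $x$ is large. The constant $c>0$ and the implied constants depend only on $\ep$.

\begin{theorem}\label{Thm1}
Suppose that \eqref{Range} holds and that $R\le x$. For every multiplicative $f:\mathbb N\to\mathbb U$,
\[
S_f(x,y;\alpha)\ll e^{-cM(f,q)}\frac{\Psi(x,y)}{\sqrt R}+\sqrt R\,\E .
\]
\end{theorem}

Since we may take $R\le2\sqrt x$, this applies to every real $\alpha$, with second term $O(y^2x^{3/4+3\kappa+\ep})$.

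\begin{corollary}\label{Cor1}
If \eqref{Range} holds and $Ry^2\le x^{1/2-4\kappa-\ep}$, then
\begin{equation}\label{Sharp}
S_f(x,y;\alpha)\ll\frac{\Psi(x,y)}{\sqrt R}.
\end{equation}
If moreover $|S_f(x,y;\alpha)|\ge\delta\,\Psi(x,y)/\sqrt R$ with $0<\delta\le\frac12$, then $M(f,q)\ll\log(1/\delta)$.
\end{corollary}

For instance, when $y=(\log x)^K$ with $K>8$, the bound \eqref{Conj} was conjectured for $q\le(\log x)^{K/2}$. It in fact holds for all $q\le x^{1/2-4/K-\ep}$. The next three examples, verified in section \ref{SecEx}, show how far such a result can go.

\begin{example}[The bound \eqref{Sharp} is best possible]\label{Ex1}
Let $y\ge(\log x)^2$, and let $q$ be $1$ or a prime. For any $a$ and $\beta$ there is a function $f(n)=\chi(n)n^{it}$ with $|S_f(x,y;\alpha)|\gg\Psi(x,y)/\sqrt R$.
\end{example}

\begin{example}[The exponent $\frac12$ in the range is best possible]\label{Ex2}
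Let $y\ge(\log x)^2$ and $q\le x$. There is an $f$ with $|S_f(x,y;1/q)|\gg\Psi(x,y)\sqrt{q/x}$. Hence the bound $\Psi(x,y)/\sqrt q$ fails when $q/\sqrt x\to\infty$.
\end{example}

\begin{example}[A power of $\log x$ is needed in \eqref{Range}]\label{Ex3}
If $y=(\log x)^K$ with $1<K<2$, then \eqref{Sharp} fails, even for $f=1$, $\beta=0$ and primes $q\le\sqrt y$.
\end{example}

\subsection{Asymptotics: one character for the whole circle}
For $\chi\bmod q$ let
\[
\Gamma_\chi(n):=\frac1{\phi(q)}\sum_{b\bmod q}\chi(b)e\Big(\frac{bn}q\Big),\qquad\text{so that}\qquad e\Big(\frac nq\Big)=\sum_{\chi\bmod q}\Gamma_\chi(n).
\]
If $\chi$ is primitive then $\Gamma_\chi(n)=\overline\chi(n)\tau(\chi)/\phi(q)$, where $\tau(\chi)$ is the Gauss sum. For large $u$, at most one of these $\phi(q)$ terms matters.

\begin{theorem}\label{Thm2}
Suppose that \eqref{Range} holds. There is a primitive character $\psi\bmod\ell$, depending only on $f$, $x$ and $y$, such that whenever $R\le x$,
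\[
S_f(x,y;\alpha)=\overline\psi(a)\sm f(n)\Gamma_{\psi_q}(n)e(\beta n)+O\Big(e^{-cu}\frac{\Psi(x,y)}{\sqrt R}+\sqrt R\,\E\Big).
\]
Here $\psi_q$ is the character mod $q$ induced by $\psi$, and the main term is omitted if $\ell\nmid q$.
\end{theorem}

For $y=x$, formulas of this kind are due to La Bret\`eche and Granville \cite{dlBG}. In that case the large primes can outweigh the main term as soon as $q$ is much larger than $(\log x)^2$.

\subsection{A pretentious large sieve with first powers}
The pretentious large sieve \cite{GHS} bounds the sum of the \emph{squares} of the character sums of $f$. On smooth numbers we can bound the sum of their absolute values.

\begin{theorem}\label{Thm3}
Suppose that \eqref{Range} holds, and let $\psi$ be as in Theorem \ref{Thm2}. For every $q\le x$,
\begin{equation}\label{L1}
\sum_{\substack{\chi\bmod q\\\chi\ne\psi_q}}\bigg|\sm f(n)\overline\chi(n)\bigg|\ll\frac{\phi(q)}q\Big(e^{-cu}\Psi(x,y)+q\,\E\Big).
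\end{equation}
Consequently, if $(a,q)=1$ then
\[
\sum_{\substack{n\le x,\ P^+(n)\le y\\n\equiv a\bmod q}}f(n)=\frac{\psi(a)}{\phi(q)}\sm f(n)\overline{\psi_q}(n)+O\Big(e^{-cu}\frac{\Psi(x,y)}q+\E\Big).
\]
If $\ell\nmid q$, then no character is excluded from \eqref{L1} and there is no main term.
\end{theorem}

The results of \cite{BGS,GHS} for individual moduli need $\log x/\log q$ to be large, and they measure the error against $x/q$. Drappeau, Granville and Shao \cite{DGS} treat smooth-supported $f$ for larger moduli, but on average. When $y=x^{o(1)}$ and $\kappa=o(1)$, Theorem \ref{Thm3} treats every modulus up to $x^{1/2-\ep}$. This is the range that the Generalized Riemann Hypothesis (GRH) gives for primes, and here $f$ is arbitrary.

\subsection{The method, and what remains open}\label{SecMethod}
We use the following theorem from the preprint \cite{OAI}:
\begin{equation}\label{QRH}
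\textit{no Dirichlet $L$-function, including $\zeta(s)$, vanishes in $\re s>7/8$.}
\end{equation}
It enters only through Lemma \ref{LemPNT}.

For $f=1$, character sums over smooth numbers are usually estimated by moving a contour as far left as the zeros of $L(s,\chi)$ allow, and then counting zeros or assuming GRH \cite{So08,Har12,LS}. A general $f$ has no $L$-function. We therefore move the contour until the truncated Euler product of $f\overline\chi$ becomes large, separately for each $\chi$ and each unit interval of ordinates. We then prove a density theorem for the places where the contour stops (Proposition \ref{PropDens}), using the large value methods of Hal\'asz and Montgomery \cite{Mo71}.

Near the line $\re s=\lambda$ the count is independent of $q$, because \eqref{QRH} makes the characters nearly orthogonal on the primes up to $y$. Further left, the count has the strength of the density hypothesis, because a sum over small primes can be raised to a power of almost any desired length. An integration by parts, as in Hal\'asz's theorem \cite{Ha68}, avoids the loss of logarithms.

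Our results fall short of a complete answer in three respects. We do not treat $y>x^{1/6}$. We do not classify values smaller than about $x^{3/4}$. Finally there is a gap between the exponent $8$ in \eqref{Range} and the exponent $2$ in Example \ref{Ex3}. This gap disappears under GRH: we give the proofs for an arbitrary zero-free half-plane, and under GRH they yield all three theorems for $(\log x)^{2+\ep}\le y\le x^{1/6}$, with $\E=y^2x^{1/2+\ep}$. A proof of GRH has been announced \cite{Al}, but we do not use it.

\section{Calculations in the introduction}\label{SecEx}

\subsection{Multiplicative functions for which \eqref{Sharp} is sharp}
\begin{proof}[Proof of the claims in Examples \ref{Ex1} and \ref{Ex2}]
We have $\Psi(x/d,y)\ll d^{-\lambda}\Psi(x,y)$ for $1\le d\le x$ by \cite[Th\'eor\`eme 2.4]{BT05}, and $\lambda\ge\frac13$ here. So there is a constant $C$ with $\Psi(x/C,y)\le\frac12\Psi(x,y)$. Fix a smooth $w\ge0$, compactly supported in $(0,\infty)$ and equal to $1$ on $[1/C,1]$.

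The function $g(v)=w(e^v)e(-\beta xe^v)$ satisfies $\|g\|_2\ll1$ and $\|g'\|_2\ll1+|\beta|x$. Hence $\|\widehat g\|_1\ll(1+|\beta|x)^{1/2}$, by the Cauchy--Schwarz inequality and Plancherel's theorem. If $q$ is prime and $\chi_0$ is the principal character, then
\[
e\Big(-\frac{an}q\Big)=1-\chi_0(n)+\frac1{q-1}\sum_{\chi\bmod q}\tau(\chi)\overline\chi(-an).
\]
Thus, for $q$ prime or $q=1$, the function $w(n/x)e(-n\alpha)$ is a superposition of functions $\chi(n)n^{it}$ with total mass $O(\sqrt R)$. We multiply by $e(n\alpha)$ and sum over the $y$-smooth $n\le x$, to get
\[
\Psi(x,y)\ll\sqrt R\,\sup_{\chi,t}|S_{\chi(n)n^{it}}(x,y;\alpha)|.
\]
This proves Example \ref{Ex1}. Example \ref{Ex2} follows on writing $\frac1q=\frac01+\frac1q$, for which $R=1+x/q$.
\end{proof}

\subsection{Very small $y$}
\begin{proof}[Proof of the claim in Example \ref{Ex3}]
Let $q\le\sqrt y$ be a prime that tends to infinity with $x$. By \cite[Theorem 3]{HT} we have $\Psi(x/q,y)=q^{-1+1/K+o(1)}\Psi(x,y)$. Since
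\[
\sum_{a=1}^{q-1}S_1(x,y;a/q)=q\Psi(x/q,y)-\Psi(x,y),
\]
some term on the left has size at least $q^{-1+1/K+o(1)}\Psi(x,y)$. Finally $-1+1/K>-\frac12$.
\end{proof}

\section{Auxiliary results about smooth numbers and primes}

From now on $\vartheta\in(0,\frac12]$ is a fixed number such that no Dirichlet $L$-function vanishes in $\re s>1-\vartheta$. We assume that $(\log x)^{1/\vartheta+\ep}\le y\le x^{1/6}$, and we set
\[
\gamma:=\frac12-\frac\kappa{2\vartheta},\qquad\E:=y^2x^{1-\kappa-\gamma+\ep},\qquad T:=\lceil x^4\rceil .
\]
By \eqref{QRH} we may take $\vartheta=\frac18$, which gives \eqref{Range}. The choice $\vartheta=\frac12$ gives the statement under GRH in section \ref{SecMethod}.

We fix $\eta>0$ sufficiently small in terms of $\ep$ and $\vartheta$. In particular $\kappa\le\vartheta-20\eta$. Implied constants may depend on $\ep$, $\vartheta$ and $\eta$, except that the constant in an exponent $O(\eta)$ is absolute. We write $s=\sigma+it$.

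\subsection{The saddle point}
Put
\[
\xi:=(1-\lambda)\log y,\qquad w_p:=p^{-\lambda}-p^{-1},\qquad H:=\sum_{p\le y}w_p .
\]
In our range the results of Hildebrand and Tenenbaum \cite{HT} give
\[
e^\xi\asymp u\log u,\qquad\Psi(x,y)\asymp\frac{x^\lambda}{\sqrt u\log y}\prod_{p\le y}(1-p^{-\lambda})^{-1}.
\]
In particular $\lambda=1-\kappa+o(1)>\frac12+10\eta$. The definition of $\lambda$ shows that $\log x\le\max(1,e^\xi)\log y+O(1)$, and so $\xi\ge1$ as $u\ge6$. By the prime number theorem $H\asymp\int_0^\xi(e^v-1)\,dv/v$. Therefore
\begin{equation}\label{Saddle}
H\asymp\frac{e^\xi}\xi\asymp u,\qquad\Psi(x,y)\asymp\frac{x^\lambda e^H}{\sqrt u}.
\end{equation}
Note that $e^{O(u)}=x^{o(1)}$.

\subsection{Sums over primes}
Let $\delta_\chi=1$ if $\chi$ is principal, and $\delta_\chi=0$ otherwise.

\begin{lemma}\label{LemPNT}
If $\chi$ has modulus at most $x^2$, $|t|\le x^5$ and $2\le z\le x$, then
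\[
\sum_{p\le z}\chi(p)p^{it}\log p=\delta_\chi\frac{z^{1+it}}{1+it}+O\big(z^{1-\vartheta+\eta}\log x\big).
\]
\end{lemma}

\begin{proof}
The expansion of $L'/L$ over nearby zeros \cite[Lemmas 12.1 and 12.6]{MV07} gives
\[
\frac{L'}L(w,\chi)+\frac{\delta_\chi}{w-1}\ll\log x\qquad\big(1-\vartheta+\tfrac\eta2\le\re w\le3,\ |w|\le x^6\big).
\]
The missing Euler factors of an imprimitive character contribute $O(\log x)$ to this. Apply Perron's formula to $-\frac{L'}L(w-it,\chi)$, truncated at a height in $[z,z+3]$ that differs from $|t|$ by at least $1$. Then move the line of integration to $\re w=1-\vartheta+\eta/2$. If the point $1+it$ is not crossed, then the stated main term is $O(1)$. Proper prime powers contribute $O(\sqrt z)$.
\end{proof}

\begin{lemma}\label{LemRep}
If $\chi$ has modulus at most $x^2$ and $|t|\le x^5$, then
\[
\sum_{p\le y}w_p\big(1-\re\chi(p)p^{it}\big)\gg
\begin{cases}
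u&\text{if $\chi$ is non-principal or $|t|\ge1$,}\\
\sqrt u&\text{if }|t|\ge1/\log y,\\
u(t\log y)^2&\text{if }|t|\le1/\log y.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $h=\eta(\log y)/\xi\ge\eta$ and $y_1=ye^{-h}\ge y^{1-\eta}$. We keep only the primes in $(y_1,y]$. For these, $w_p\gg(u/h)(\log p)/p$ by \eqref{Saddle}. Since $\log x=y^\kappa$, Lemma \ref{LemPNT} gives
\[
\sum_{y_1<p\le y}\frac{\log p}p\big(1-\re\chi(p)p^{it}\big)\ge h-\delta_\chi\Big|\int_0^he^{itv}\,dv\Big|+O(y^{-\eta}).
\]
This is $\gg h$ if $\chi$ is non-principal or $|t|\ge1$. If $|t|\ge1/\log y$, it is $\gg h\min(1,t^2h^2)\gg h/\xi^2\gg h/\sqrt u$. In the remaining case $\chi$ is principal and $|t|\le1/\log y$. Then $1-\re\chi(p)p^{it}\gg(t\log y)^2$ for each of our primes, and $\sum_{y_1<p\le y}(\log p)/p\gg h$.
\end{proof}

\subsection{The exceptional character}
For any character $\chi$ put
\[
A(s,\chi):=\sum_{p\le y}\frac{f(p)\overline\chi(p)}{p^s},\qquad d(t,\chi):=\sum_{p\le y}w_p\big(1-\re f(p)\overline\chi(p)p^{-it}\big).
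\]
Let $(t_0,\psi_0)$ minimize $d(t,\chi)$ over $|t|\le T$ and over all characters of modulus at most $x$. We define $\psi\bmod\ell$ to be the primitive character that induces $\psi_0$.

If $z\in\mathbb U$ and $|z_1|,|z_2|\in\{0,1\}$, then
\[
1-\re z_1\overline{z_2}\le2(1-\re z\overline{z_1})+2(1-\re z\overline{z_2}).
\]
This is trivial if $z_1z_2=0$. Otherwise it follows from $|z_1-z_2|^2\le2|z-z_1|^2+2|z-z_2|^2$. Hence, for $\chi$ of modulus at most $x$ and $|t|\le T$,
\begin{equation}\label{Triangle}
d(t,\chi)\ge\frac14\sum_{p\le y}w_p\big(1-\re\chi\overline{\psi_0}(p)p^{i(t-t_0)}\big).
\end{equation}
By Lemma \ref{LemRep} there is therefore a constant $c_0>0$ such that
\begin{equation}\label{Repel}
d(t,\chi)\ge c_0u\quad\text{unless $\chi$ is induced by $\psi$ and $|t-t_0|\le1$.}
\end{equation}
We take $c_0$ small enough that $c_0u\le H/2$.

\subsection{Integrals over unit intervals}
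Fix $q\le x$, and write $\varrho=\phi(q)/q$ and $M=M(f,q)$. For $\chi\bmod q$ put
\begin{align*}
d_1(t,\chi)&:=\sum_{p\le y,\ p\nmid q}\frac{1-\re f(p)\overline\chi(p)p^{-it}}p,\\
Y(t,\chi)&:=(\varrho\log y)^{1/4}\,\big|e^{A(1+it,\chi)}\big|^{3/4}.
\end{align*}
For $|t|\le T$ we have
\begin{equation}\label{Mbound}
M\le d_1(t,\chi)+d(t,\chi)\le d_1(t,\chi)+2H.
\end{equation}
In particular $M=o(\log x)$.

\begin{lemma}\label{LemLocal}
Let $\frac12\le\sigma\le1$ and $k\in\mathbb R$. Then
\[
e^{A(1+it,\chi)}\ll e^{-d_1(t,\chi)/4}Y(t,\chi),\qquad Y(t,\chi)\ll\varrho\log y,
\]
and $|A'(s,\chi)|\le y^{1-\sigma}\log y$. Moreover
\[
\int_k^{k+1}Y(t,\chi)\big(1+|A'(\sigma+it,\chi)|\big)\,dt\ll\varrho\,y^{1-\sigma}\log x .
\]
\end{lemma}

\begin{proof}
The prime factors of $q$ that exceed $y$ have bounded reciprocal sum. So Mertens' theorem gives $e^{A(1+it,\chi)}\ll e^{-d_1(t,\chi)}\varrho\log y$, which implies the first two bounds. The third follows from $\sum_{p\le y}(\log p)/p\le\log y$.

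For the integral we use the majorant principle \cite[Chapter 7, Theorem 3]{Mo94}: if $|a_n|\le b_n$ and $\sum b_n<\infty$, then
\[
\int_k^{k+1}\Big|\sum_na_nn^{-it}\Big|^2dt\le3\int_{-1/2}^{1/2}\Big|\sum_nb_nn^{-it}\Big|^2dt .
\]
For $|t|\le\frac12$, the prime number theorem shows that $\sum_{p\le y}p^{-1-it}\log p$ and $\exp(\sum_{p\le y}p^{-1-it})$ are both $\ll\min(\log y,1/|t|)$. Hence
\[
\int_k^{k+1}|A'(\sigma+it,\chi)|^2\,dt\ll y^{2-2\sigma}\log y .
\]
Next we apply the principle to $\exp(\frac34A(1+it,\chi))$, and obtain
\[
\int_k^{k+1}\big|e^{A(1+it,\chi)}\big|^{3/2}dt\le3\int_{-1/2}^{1/2}\exp\Big(\frac32\sum_{p\le y,\ p\nmid q}\frac{\cos(t\log p)}p\Big)dt .
\]
As $\sum_{p\mid q}(\log p)/p\ll\log\log x$, the integrand on the right is $\ll(\varrho\min(\log y,1/|t|))^{3/2}$ for $|t|\le1/\log\log x$. For the other $t$ it is $\ll(\log\log x)^3$. Since $\varrho\gg1/\log\log x$, the integral is $\ll\varrho^{3/2}(\log x)^{1/2}$. Thus $\int_k^{k+1}Y(t,\chi)^2\,dt\ll\varrho^2\log x$, and the Cauchy--Schwarz inequality finishes the proof.
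\end{proof}

\section{A density theorem for truncated Euler products}

A \emph{box} is a pair $\bb=(\chi,k)$, where $\chi$ is a character mod $q$ and $k$ is an integer with $-T\le k<T$.

\begin{proposition}\label{PropDens}
Fix $c_1>0$. Let $j\ge1$, and suppose that $\sigma:=\lambda-j/\log y\ge\frac12$. For $2\le T_1\le2T$, let $N(\sigma,T_1)$ be the number of boxes $(\chi,k)$ with $|k|\le T_1$ such that
\begin{equation}\label{Large}
\int_\sigma^1|A'(v+it,\chi)|\,dv\ge2+c_1ju\quad\text{for some }t\in[k,k+1].
\end{equation}
\begin{itemize}
\item[(i)] If $2-2\sigma-\kappa\le\vartheta-4\eta$, then $N(\sigma,T)\ll y^{3(1-\sigma)}$.
\item[(ii)] Otherwise $N(\sigma,T_1)\ll x^{O(\eta)}(qT_1y)^{2-2\sigma-\kappa}$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of \textup{(i)}]
The primes $p\le z:=2^{1/(1-\sigma)}$ contribute at most
\[
\sum_{p\le z}\frac{p^{1-\sigma}-1}p\le2(1-\sigma)\sum_{p\le z}\frac{\log p}p\le2
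\]
to the integral in \eqref{Large}. Since $(1-\sigma)\log y=\xi+j$, we can split $(z,y]$ into $m\ll\log(\xi+j)$ intervals, each contained in some $(P^{1-\eta},P]$ with $z<P\le y$. Let $A_P$ be the corresponding part of $A$. Every box counted by $N(\sigma,T)$ has a $t\in[k,k+1]$ and a $P$ with
\begin{equation}\label{LargeP}
\int_\sigma^1|A_P'(v+it,\chi)|\,dv\ge U:=\frac{c_1ju}m .
\end{equation}
We have $m\ll ju$ and $(1-\sigma)\log x=(\xi+j)u\le2\xi ju$, while $\xi,m\ll\log\log x$. Therefore
\begin{equation}\label{Ubound}
U\gg1+\frac{(1-\sigma)\log x}{(\log\log x)^2}.
\end{equation}

Fix $P$, and suppose that \eqref{LargeP} holds for $J\ge1$ pairs $(\chi_r,t_r)$ from distinct boxes. The trivial bound in \eqref{LargeP} gives $U\ll P^{1-\sigma}$. We dualize and apply the Cauchy--Schwarz inequality in $p$, which removes $f$. For $\sigma\le v\le1$, and with $p$ running over the chosen interval, this gives
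\[
\Big(\sum_r|A_P'(v+it_r,\chi_r)|\Big)^2\le\Big(\sum_p\frac{\log p}{p^v}\Big)\sum_{r,r'}\Big|\sum_p\frac{\overline{\chi_r}\chi_{r'}(p)\log p}{p^{v+i(t_r-t_{r'})}}\Big| .
\]
By Lemma \ref{LemPNT} and partial summation, the innermost sum is
\[
\ll P^{1-v}\log P\,\Big(\frac{\mathbf 1_{\chi_r=\chi_{r'}}}{1+|t_r-t_{r'}|}+P^{-\vartheta+2\eta}\log x\Big).
\]
Taking square roots and integrating over $v$, we deduce that
\begin{equation}\label{HM}
J^2U^2\ll P^{2-2\sigma}J\log2J+J^2P^{2-2\sigma-\vartheta+2\eta}\log x .
\end{equation}
We claim that the last term is $o(J^2U^2)$.

Suppose first that $1-\sigma\le\eta$. Then $P\ge(\log x)^{1/(4\eta)}$. If $1-\sigma\le(\log x)^{-1/2}$ this follows from $P>z$. Otherwise it follows from $P^\eta\gg U\gg(\log x)^{1/3}$. As $\vartheta\ge20\eta$, we get $P^{2-2\sigma-\vartheta+2\eta}\le P^{-16\eta}\le(\log x)^{-4}$, which suffices.

Now suppose that $1-\sigma>\eta$. Then $U\ge(\log x)^{1-o(1)}$ by \eqref{Ubound}. The hypothesis of (i) gives
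\[
P^{2-2\sigma-\vartheta+2\eta}\le\max(1,y^{\kappa-2\eta})\le(\log x)^{1-2\eta},
\]
and the claim follows in this case too.

Thus \eqref{HM} yields $J/\log2J\ll y^{2-2\sigma}$. Summing over the $m$ intervals proves (i).
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Here $\lambda-\sigma>\frac12(\vartheta-\kappa)-2\eta-o(1)\ge\eta$, so that $ju\gg\log x$. This time let $A_P$ be the part of $A$ with $P/2<p\le P$, where $P=2^h\le2y$ and $h\ge1$ is an integer. Every box that is counted has a $t\in[k,k+1]$ and an $h$ with
\begin{equation}\label{LargeDy}
\int_\sigma^1|A_P'(v+it,\chi)|\,dv\gg\frac{\log x}{h^2}.
\end{equation}
The left side is at most $P$, so $P\to\infty$ with $x$.

Fix $h$, and suppose that \eqref{LargeDy} holds for $J$ pairs $(\chi_r,t_r)$ from distinct boxes with $|k|\le T_1$. The hybrid mean value theorem \cite[Theorem 7.4]{Mo71}, applied separately to even and odd $k$, gives
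\[
\sum_r\Big|\sum_{n\le N}b_n\overline{\chi_r}(n)n^{-it_r}\Big|^2\ll(qT_1+N)(\log2N)\sum_{n\le N}|b_n|^2 .
\]
Let $\nu$ be the least integer with $N:=P^\nu\ge qT_1$. Then $\nu\ll\log x$ and $N\le2qT_1y\le x^6$. We apply the theorem to $A_P'(v+it,\chi)^\nu$, for which
\[
\sum_n|b_n|^2\le\nu!\Big(\sum_{P/2<p\le P}\frac{(\log p)^2}{p^{2\sigma}}\Big)^\nu\le\big(4\nu h^2P^{1-2\sigma}\big)^\nu .
\]
Using H\"older's inequality in \eqref{LargeDy}, we find that for some constant $C$,
\[
J\ll(\log x)N^{2-2\sigma}\Big(\frac{Ch^6}{\log x}\Big)^\nu .
\]
Now $\log x=y^\kappa\ge P^\kappa/2$, and $2Ch^6\le P^\eta$ because $P$ is large. Hence $J\ll(\log x)N^{2-2\sigma-\kappa+\eta}$. The exponent $2-2\sigma-\kappa$ is positive, so summing over $h$ proves (ii).
\end{proof}

\section{The pretentious large sieve over smooth numbers}

All three theorems follow from the next result.

\begin{proposition}\label{PropMain}
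Let $B\ge1$ and $R=qB\le x$. For each $\chi\bmod q$ let $V_\chi$ be holomorphic in $\sigma>\frac12$. Suppose that, uniformly in $\chi$,
\begin{equation}\label{Vbound}
V_\chi(s)\ll\frac B{B+|t|}\qquad\big(\tfrac12+\tfrac\eta2\le\sigma\le2\big).
\end{equation}
Put
\[
I_\chi:=\frac1{2\pi i}\int_{\lambda-iT}^{\lambda+iT}e^{A(s,\chi)}V_\chi(s)x^s\,ds .
\]
Then
\[
\sum_{\chi\ne\psi_q}|I_\chi|\ll\varrho\big(e^{-cM-cu}\Psi(x,y)+R\E\big),
\]
and if $\ell\mid q$ then $I_{\psi_q}\ll\varrho\big(e^{-cM}\Psi(x,y)+R\E\big)$.
\end{proposition}

We write $\Psi=\Psi(x,y)$ throughout the proof.

\subsection{Moving the contour}
Integration by parts gives
\begin{equation}\label{Parts}
I_\chi=-\frac1{2\pi i\log x}\int_{\lambda-iT}^{\lambda+iT}e^{A}\big(A'V_\chi+V_\chi'\big)x^s\,ds+O\Big(\frac1x\Big).
\end{equation}
Put $\sigma_0=\frac12+\eta$. By Cauchy's formula, $V_\chi'$ also satisfies \eqref{Vbound} for $\sigma_0\le\sigma\le1$. Define
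\[
Q(s,\chi):=\re\big(A(s,\chi)-A(1+it,\chi)\big)
\]
and
\[
\Phi(\sigma):=2+H-c_0u+\eta(\lambda-\sigma)\log x .
\]
Note that $Q(\lambda+it,\chi)=H-d(t,\chi)$.

Call a box $\bb=(\chi,k)$ \emph{special} if $\chi=\psi_q$ and $[k,k+1]$ meets $[t_0-1,t_0+1]$. There are at most four special boxes, and for these we put $\sigma_\bb=\lambda$. For any other box, let $\sigma_\bb$ be the least number in $[\sigma_0,\lambda]$ such that
\begin{equation}\label{Rect}
Q(s,\chi)\le\Phi(\sigma)\qquad\text{whenever }\sigma_\bb\le\sigma\le\lambda\text{ and }k\le t\le k+1 .
\end{equation}
It exists by \eqref{Repel}. Write $\Delta_\bb=(\lambda-\sigma_\bb)\log y$ and $\omega_\bb=B/(B+|k|)$.

For each $\chi$ we replace the path in \eqref{Parts} by the vertical segments $\sigma_\bb+i[k,k+1]$, joined horizontally to one another and to $\lambda\pm iT$. We charge each vertical segment to its own box, leaving aside those of the special boxes for now. A horizontal segment between adjacent boxes with $\sigma_{\bb'}<\sigma_\bb$ lies in the rectangle \eqref{Rect} of $\bb'$, and we charge it to $\bb$.

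Take $c\le\frac14$ so small that $2cH\le c_0u/4$. By Lemma \ref{LemLocal} and \eqref{Mbound}, wherever \eqref{Rect} holds we have
\[
e^{A(s,\chi)}\ll e^{\Phi(\sigma)-cM+c_0u/4}\,Y(t,\chi).
\]
If $\sigma=\lambda-\Delta/\log y$, then \eqref{Saddle} gives
\[
x^\sigma e^{\Phi(\sigma)}y^{1-\sigma}\ll u^2e^{-c_0u}\,\Psi\,e^{-\Delta u_1},\qquad\text{where }u_1:=(1-\eta)u-1\ge4 .
\]
On the vertical segments we use the integral bound of Lemma \ref{LemLocal}. On the horizontal ones we use its pointwise bounds, together with $|d\sigma|=d\Delta/\log y$. After the division by $\log x$ in \eqref{Parts}, the total charged to $\bb$ is
\begin{equation}\label{Charge}
\ll\varrho\,\Psi\,e^{-cM-c_0u/2}\,\omega_\bb\,e^{-\Delta_\bb u_1}.
\end{equation}
The same bounds show that the segments at heights $\pm T$ contribute $O(1/x)$ to each $I_\chi$.

\subsection{Summing over the boxes}
The special boxes contribute $O(\varrho\Psi e^{-cM-c_0u/2})$ to the sum of \eqref{Charge}.

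Since $\sum_\bb\omega_\bb\ll R\log x$, the boxes with $\sigma_\bb=\sigma_0$ contribute $\ll Ry^{1/2}x^{1/2+O(\eta)}$. This is $\ll\varrho R\E$, because $1-\kappa-\gamma\ge\frac12$.

We group the remaining boxes according to the integer $j\ge1$ for which $j-1\le\Delta_\bb<j$, and put $\sigma=\lambda-j/\log y\ge\frac12$. By the minimality of $\sigma_\bb$, equality holds in \eqref{Rect} at some point $\sigma_\bb+it$. Hence
\[
\int_\sigma^1|A'(v+it,\chi)|\,dv\ge\Phi(\sigma_\bb)\ge2+\frac H2+\eta(j-1)u\ge2+c_1ju
\]
for a constant $c_1>0$, and so Proposition \ref{PropDens} applies.

In case (i) of that proposition there are $\ll e^{3\xi+3j}\ll u^6e^{3j}$ boxes. As $u_1\ge4$, these values of $j$ contribute
\[
\ll\varrho\Psi e^{-cM-c_0u/2}u^6\sum_{j\ge1}e^{3j-4(j-1)}\ll\varrho\Psi e^{-cM-c_0u/4}.
\]

In case (ii) put $g=2-2\sigma-\kappa$. Then $\vartheta-4\eta<g\le1$ and $g\ge\lambda-\sigma$. Splitting $B+|k|$ dyadically and using $g\le1$, we see that the boxes in question have $\sum\omega_\bb\ll x^{O(\eta)}(Ry)^g$. For each of them $\Psi e^{-\Delta_\bb u_1}\ll x^{\sigma+\eta}y^{\lambda-\sigma}$. Their contribution is therefore
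\[
\ll x^{\sigma+O(\eta)}(Ry^2)^g\le\big(1+Ry^2x^{\ep-\gamma}\big)\,x^{\sigma+\gamma g-\ep g+O(\eta)} .
\]
As $\gamma\le\frac12$, the quantity $\sigma+\gamma g$ is a non-decreasing linear function of $\sigma$. It equals $1-\kappa$ at the point where $g=\vartheta$. Hence $\sigma+\gamma g\le1-\kappa+2\eta$ in case (ii). Since $\eta$ is small compared with $\ep\vartheta$, these $O(\log y)$ values of $j$ contribute
\[
\ll x^{-\eta}\big(x^{1-\kappa}+R\E\big)\ll\varrho\big(e^{-cM-cu}\Psi+R\E\big).
\]
In the last step we used $M+u=o(\log x)$. Taking $c\le c_0/4$, we obtain the first assertion of Proposition \ref{PropMain}.

\subsection{The special boxes}
It remains to treat the vertical segments of the special boxes. On these $\chi=\psi_q$, $\sigma=\lambda$ and $|t-t_0|\le2$. By Lemma \ref{LemLocal} and \eqref{Mbound},
\[
e^{A(\lambda+it,\chi)}\ll e^{H-d(t,\chi)-d_1(t,\chi)/4}\,Y(t,\chi)\le e^{H-M/4-3d(t,\chi)/4}\,Y(t,\chi).
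\]

If $|t-t_0|\ge1/\log y$, then $d(t,\chi)\gg\sqrt u$ by \eqref{Triangle} and Lemma \ref{LemRep}. By the integral bound of Lemma \ref{LemLocal}, such $t$ contribute
\[
\ll\varrho\,x^\lambda e^{H-M/4}e^{\xi-c_2\sqrt u}\ll\varrho\,\Psi e^{-M/4}
\]
to \eqref{Parts}, for some constant $c_2>0$.

If $|t-t_0|\le1/\log y$, then $d(t,\chi)\gg u(t-t_0)^2(\log y)^2$. We also have $Y(t,\chi)\ll\varrho\log y$, and $|A'(\lambda+it,\chi)|\le\log x$ by the definition of $\lambda$. So these $t$ contribute
\[
\ll\varrho\,x^\lambda e^{H-M/4}\log y\int_{\mathbb R}e^{-c_3uv^2(\log y)^2}dv\ll\varrho\,\frac{x^\lambda e^H}{\sqrt u}e^{-M/4}\ll\varrho\,\Psi e^{-M/4},
\]
for some constant $c_3>0$. This completes the proof of Proposition \ref{PropMain}.\qed

\section{Exponential sums over smooth numbers}

\subsection{Two lemmas}
Put $B=1+|\beta|x$, $x_1=\lfloor x\rfloor+\frac12$ and $b=\beta x_1$, and define
\[
W(s):=\int_0^1e(bv)v^{s-1}\,dv .
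\]

\begin{lemma}\label{LemW}
We have $W(s)\ll\sqrt B/(B+|t|)$ for $\frac12+\frac\eta2\le\sigma\le2$. If $B\le x$, and the numbers $a_n\in\mathbb U$ vanish unless $P^+(n)\le y$, then
\[
\sum_{n\le x}a_ne(\beta n)=\frac1{2\pi i}\int_{\lambda-iT}^{\lambda+iT}\Big(\sum_{n\ge1}\frac{a_n}{n^s}\Big)W(s)x_1^s\,ds+O(x^{-1+o(1)}).
\]
\end{lemma}

\begin{proof}
Consider the part of the integral defining $W$ over a dyadic interval $[z,2z]\subset(0,1]$. The phase is $2\pi bv+t\log v$. If $|t|\notin[\pi|b|z,8\pi|b|z]$, the first derivative test bounds this part by $O(z^\sigma/(1+|b|z+|t|))$. Otherwise the second derivative test bounds it by $O(z^\sigma(1+|b|z)^{-1/2})$. Summing over $z$ gives $W(s)\ll B^{-1/2}$. It also gives $W(s)\ll1/|t|$ when $|t|>8\pi B$, since then only the first case occurs.

Integration by parts shows that $W(s)=e(b)/s+O(B^2/|s|^2)$ on the line $\sigma=\lambda$. So, by Mellin inversion and the usual truncation of Perron's integral, for $v>0$ with $v\ne1$ we have
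\[
\frac1{2\pi i}\int_{\lambda-iT}^{\lambda+iT}W(s)v^{-s}\,ds=e(bv)\mathbf 1_{v<1}+O\Big(\frac{B^2+|\log v|^{-1}}{Tv^\lambda}\Big).
\]
We take $v=n/x_1$ and sum, using $\sum_{P^+(n)\le y}n^{-\lambda}\asymp e^H\log y=x^{o(1)}$.
\end{proof}

The next bound is a variant of the Gauss sum estimates in \cite{Gou,Rob}. We write $m\mid q^\infty$ when every prime factor of $m$ divides $q$.

\begin{lemma}\label{LemG}
For every $\chi\bmod q$ and $\sigma\ge\frac12+\frac\eta2$,
\[
\sum_{m\mid q^\infty}\frac{|\Gamma_\chi(m)|}{m^\sigma}\ll\frac1{\varrho\sqrt q}.
\]
\end{lemma}

\begin{proof}
We may take $\sigma=\frac12+\frac\eta2$. By \cite[Theorem 9.12]{MV07}, $|\Gamma_\chi(m)|$ is a product of local factors over $p^r\,\|\,q$. Let $p^h$ be the exact power of $p$ in the conductor of $\chi$.

If $h\ge1$, the factor is $p^{h/2}/\phi(p^h)$ when $p^{r-h}\,\|\,m$, and $0$ otherwise. The local sum is then at most $p^{-r/2}(1-1/p)^{-1}$.

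If $h=0$, the factor is $1$ when $p^r\mid m$, it is $1/(p-1)$ when $p^{r-1}\,\|\,m$, and it is $0$ otherwise. The local sum is then at most $6p^{-r\sigma}\le6p^{-\eta/2}p^{-r/2}$. Since $6p^{-\eta/2}\le1$ for all but $O(1)$ primes, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{Thm3}}
Define $K_\chi$ by
\[
\sum_{P^+(n)\le y}\frac{f(n)\overline\chi(n)}{n^s}=e^{A(s,\chi)}K_\chi(s).
\]
Then $K_\chi$ is a finite product of holomorphic factors of the form $1+O(p^{-2\sigma})$. So it is bounded for $\sigma\ge\frac12+\frac\eta2$. We apply Lemma \ref{LemW} with $\beta=0$, and then Proposition \ref{PropMain} with $B=1$ and $V_\chi(s)=K_\chi(s)(x_1/x)^s/s$. This gives \eqref{L1}. The second assertion follows by the orthogonality of characters.\qed

\subsection{Proof of Theorems \ref{Thm1} and \ref{Thm2}}
We have
\[
S_f(x,y;\alpha)=\sum_{\chi\bmod q}\overline\chi(a)S_\chi,\qquad\text{where }S_\chi:=\sm f(n)\Gamma_\chi(n)e(\beta n).
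\]
Write $n=mr$ with $m\mid q^\infty$ and $(r,q)=1$. Then $f(n)\Gamma_\chi(n)=f(m)\Gamma_\chi(m)\cdot f(r)\overline\chi(r)$, and so
\[
\sum_{P^+(n)\le y}\frac{f(n)\Gamma_\chi(n)}{n^s}=e^{A(s,\chi)}K_\chi(s)G_\chi(s),\qquad G_\chi(s):=\sum_{\substack{m\mid q^\infty\\P^+(m)\le y}}\frac{f(m)\Gamma_\chi(m)}{m^s}.
\]
By Lemmas \ref{LemW} and \ref{LemG}, the functions
\[
V_\chi(s):=\varrho\sqrt R\,K_\chi(s)G_\chi(s)W(s)(x_1/x)^s
\]
satisfy \eqref{Vbound}, and $S_\chi=I_\chi/(\varrho\sqrt R)+O(x^{-1+o(1)})$. Proposition \ref{PropMain} now gives
\[
\sum_{\chi\ne\psi_q}|S_\chi|\ll e^{-cM-cu}\frac{\Psi(x,y)}{\sqrt R}+\sqrt R\,\E,
\]
which proves Theorem \ref{Thm2}. If $\ell\mid q$, it also gives $S_{\psi_q}\ll e^{-cM}\Psi(x,y)/\sqrt R+\sqrt R\,\E$. Theorem \ref{Thm1} follows on adding the two bounds.\qed

\begin{proof}[Proof of Corollary \ref{Cor1}]
Apply Theorem \ref{Thm1} with $\ep/2$ in place of $\ep$. Then $R\E\le x^{1-\kappa-\ep/2}\ll e^{-cM}\Psi(x,y)$, because $M=o(\log x)$. Hence $S_f(x,y;\alpha)\ll e^{-cM}\Psi(x,y)/\sqrt R$, which contains both assertions.
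\end{proof}

\end{document}
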